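\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\LAK}{\mathrm{LAK}}
\newcommand{\C}{\mathcal{C}}

\title{Disjoint Spreads and Locating Arrays: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a system has $k$ factors with $v$ levels each, and that exactly one (factor, level) pair is faulty.
The fault can be identified by $N$ tests chosen in advance precisely when an $N$-set has $k$ partitions into $v$ classes with no class repeated.
Colbourn, Fan, and Horsley found the largest such $k$ for all $N$ and $v$.
In this paper, we give a short, self-contained proof of their theorem.
The main observation is that only the classes of size at most $(N+1)/v$ need to be allocated with care: a telescoping sum shows that the sets of the next size then cannot run out.
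\end{abstract}

\noindent{\small\textbf{Key words.} Locating array, set partition, disjoint spread system, Baranyai's theorem.}

\noindent{\small\textbf{AMS subject classifications.} 05B30 (primary), 05A18, 05D05 (secondary).}

\section{Introduction}

When a system with many adjustable factors fails, one wants to know which setting is responsible.
Covering arrays ensure that a faulty setting is exercised by some test, but the outcomes need not single it out.
For that purpose Colbourn and McClary \cite{CM} introduced locating and detecting arrays.
We consider the first case of their problem, in which a single level of a single factor is at fault.

Formally, a suite of $N$ tests for $k$ factors with $v$ levels each is an $N\times k$ array on $v$ symbols.
For a column $\gamma$ and a symbol $\sigma$, let $\rho(\gamma,\sigma)$ be the set of rows that have $\sigma$ in column $\gamma$.
These are the tests that fail when the pair $(\gamma,\sigma)$ is faulty.
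The array is a \emph{$(1,1)$-locating array} if the $kv$ sets $\rho(\gamma,\sigma)$ are distinct.
Since each column partitions the rows, such an array amounts to $k$ partitions of $\{1,\dots,N\}$ into $v$ classes each, with all $kv$ classes distinct; a class may be empty.
We write $\LAK_{(1,1)}(N,v)$ for the largest possible $k$.

Detecting arrays satisfy the stronger condition that no class contains another, and for these only bounds are available in general; see \cite{CCGHZ}.
For locating arrays, Colbourn, Fan, and Horsley obtained an exact answer.
Here and below, $\binom{N}{i}=0$ when $i<0$ or $i>N$.

\begin{theorem}[\cite{CFH}]\label{main}
For integers $N$ and $v$ with $2\le v\le N+1$, put $f=\lfloor\frac{N+1}{v}\rfloor$ and $d=(f+1)v-N$.
Then $\LAK_{(1,1)}(N,v)$ equals
\[
\Lambda(N,v)=\Bigg\lfloor\frac1d\sum_{i=f-d+2}^{f}(f+1-i)\binom Ni\Bigg\rfloor+\sum_{i=0}^{f-d+1}\binom Ni .
\]
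\end{theorem}

The proof in \cite{CFH}, the only one that we know of, constructs the partitions in two stages.
A network flow argument, adapted from Brouwer and Schrijver \cite{BS}, reduces the problem to choosing the sizes of the classes.
An explicit list of sizes is then shown not to require more sets of any size than exist.
This second stage uses four lemmas on binomial coefficients, separate checks for small parameters, and a division into thirteen subcases.

We keep the two stages.
The first can be done without flows by a switching method of Bryant \cite{Bryant}.
Our contribution is to the second.
We show that, for $v\ge3$, \emph{every} list that respects the supply of sets of each size up to $f$ also respects the supply of sets of size $f+1$ (Lemma~\ref{key}).
We use at most one class of size greater than $f+1$ in each partition, so that these sizes need no estimates.
We also fix the number of partitions at the outset, so that it need not be calculated afterwards.
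The upper bound, and the pattern in which the small classes are grouped, are those of \cite{CFH}.
Everything that we use is proved here.

The paper is arranged as follows.
Section~\ref{sec:spreads} reduces the problem to one about class sizes, and Section~\ref{sec:upper} gives the upper bound.
Section~\ref{sec:binom} records three facts about binomial coefficients and applies them to the classes of size $f+1$.
Section~\ref{sec:proof} chooses the sizes and proves Theorem~\ref{main}.
Section~\ref{sec:remarks} contains an example and a comment on empty classes.

\section{Disjoint spread systems}\label{sec:spreads}

Fix $N$ and $v$ with $2\le v\le N+1$.
Let $X=\{1,\dots,N\}$, and abbreviate $\binom Nx$ to $b_x$.
We adapt the terminology of \cite{CFH}.
A \emph{spread} is a family of $v$ subsets of $X$ in which each point of $X$ appears exactly once.
A \emph{disjoint spread system} is a collection of spreads, no two of which share a set.
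Thus $\LAK_{(1,1)}(N,v)$ is the greatest number of spreads in such a system.

A \emph{shape} is a multiset of $v$ nonnegative integers with sum $N$; the sizes of the sets in a spread form its shape.
A \emph{type} is a list of shapes, with repetition allowed.
It is \emph{admissible} if each integer $x$ occurs at most $b_x$ times in total among the entries of its shapes.

\begin{lemma}\label{realize}
If $M_1,\dots,M_k$ is an admissible type, then there is a disjoint spread system whose spreads have shapes $M_1,\dots,M_k$.
\end{lemma}

\begin{proof}
By admissibility, we can divide the subsets of $X$ into families $\C_0,\C_1,\dots,\C_k$ so that the sizes of the sets in $\C_i$ form $M_i$ for $1\le i\le k$; the family $\C_0$ holds whatever is left.
Let $\deg_i(p)$ be the number of sets in $\C_i$ that contain the point $p$, and call $(i,p)$ a \emph{gap} if $\deg_i(p)=0$.
Choose a division with as few gaps as possible.

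Suppose that $\C_i$ is not a spread for some $i\ge1$.
Its $N$ degrees sum to $N$, so there are points $p$ and $q$ with $\deg_i(p)\ge2$ and $\deg_i(q)=0$.
Define a directed multigraph on $\{0,\dots,k\}$, with loops allowed, as follows.
For each $R\subseteq X\setminus\{p,q\}$, draw an arc from the index of the family containing $R\cup\{p\}$ to the index of the family containing $R\cup\{q\}$.
At any vertex $j$, outdegree minus indegree equals $\deg_j(p)-\deg_j(q)$, and this is positive at $i$.
Hence, if we start at $i$ and follow unused arcs for as long as possible, we stop at a vertex $j\ne i$ with $\deg_j(p)<\deg_j(q)$.

For each arc of this trail, let $R\cup\{p\}$ and $R\cup\{q\}$ trade families.
The sizes in each family are preserved.
Each trade moves one unit of degree from $p$ to $q$ at the tail of the arc, and one from $q$ to $p$ at its head, so the changes cancel except at $i$ and $j$.
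In $\C_i$ the gap at $q$ disappears and no gap is created.
In $\C_j$ a gap is created only if $\deg_j(q)$ was $1$; but then $\deg_j(p)$ was $0$, and the gap at $p$ disappears.
So the number of gaps has decreased, a contradiction.
\end{proof}

Lemma~\ref{realize} is a relative of Baranyai's theorem \cite{Baranyai}.
It is proved by flows in \cite{CFH}, and similar results appear in \cite{Bahmanian,HHM}.
It is also a special case of Bryant's theorem on almost regular edge colourings \cite{Bryant}, and the idea of trading sets that differ in two fixed points is taken from that work.

\section{Weights and an upper bound}\label{sec:upper}

From now on, $f$ and $d$ are as in Theorem~\ref{main}.
Then $f\ge1$ and $2\le d\le v+1$, with $d=v+1$ exactly when $N+1=fv$.
A multiset $M$ of $v$ nonnegative integers is a shape if and only if
\begin{equation}\label{defect}
\sum_{x\in M}(f+1-x)=d .
\end{equation}
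Define the \emph{weight} of $x$ by truncating $f+1-x$ to the interval $[0,d]$, and let $W$ be the sum of the weights of the sizes of all subsets of $X$:
\[
w(x)=\min\{d,\max\{f+1-x,0\}\},\qquad W=\sum_{x=0}^{f}w(x)\,b_x .
\]
The weight of a multiset is the sum of the weights of its entries.
Because $w(x)=d$ for $x\le f-d+1$, the formula in Theorem~\ref{main} reads
\[
\Lambda(N,v)=\lfloor W/d\rfloor .
\]

\begin{lemma}\label{upper}
$\LAK_{(1,1)}(N,v)\le\lfloor W/d\rfloor$, and equality holds when $v=2$.
\end{lemma}

\begin{proof}
Every shape has weight at least $d$: either some entry has weight $d$, or truncation decreases no term of \eqref{defect}.
Since no set is used twice, a disjoint spread system with $k$ spreads therefore has $kd\le W$.

When $v=2$, either both terms of \eqref{defect} lie in $[0,d]$, or one is negative and the other exceeds $d$.
So every shape has weight exactly $d$.
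The complementary pairs form a disjoint spread system that uses every subset of $X$, and hence has $W/d$ spreads.
\end{proof}

\section{Binomial coefficients and classes of size $f+1$}\label{sec:binom}

The following facts are standard.
Versions of the first two are used in \cite{CFH}, and the third is \cite[(5.18)]{GKP}.

\begin{lemma}\label{binom}\mbox{}
\begin{enumerate}
\item $b_x\ge(v-1)b_{x-1}$ for $1\le x\le f$, with equality when $x=f$ and $d=v+1$.
\item $b_x>(v-2)\sum_{i<x}b_i$ for $0\le x\le f$.
\item $\sum_{x=0}^{f}(N-2x)b_x=(f+1)b_{f+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
\begin{enumerate}
\item We have $b_x/b_{x-1}=\frac{N+1}{x}-1$ and $N+1\ge fv$, the latter with equality when $d=v+1$.
\item By (1), $b_x-1=\sum_{i=0}^{x-1}(b_{i+1}-b_i)\ge(v-2)\sum_{i=0}^{x-1}b_i$.
\item The sum telescopes, since $(N-2x)b_x=(x+1)b_{x+1}-xb_x$.\qedhere
\end{enumerate}
\end{proof}

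The coefficient $N-2x$ in (3) is the number of points outside two disjoint classes of size $x$.
This reading of the identity gives our main tool.

\begin{lemma}\label{key}
Let $v\ge3$.
If each $x\le f$ occurs at most $b_x$ times in a type, then $f+1$ occurs at most $b_{f+1}$ times in it.
\end{lemma}

\begin{proof}
By \eqref{defect}, the least entry of a shape is at most $f$, and if it equals $f$ then it occurs $d\ge2$ times in the shape.
So at most $b_x$ shapes of the type have least entry $x$, and at most $\frac12b_f$ have least entry $f$.

Consider a shape with least entry $x$.
If one of its other $v-1$ entries differs from $f+1$, then its entries equal to $f+1$ sum to at most $N-2x$.
Otherwise they sum to $(N-2x)+x$, and \eqref{defect} gives $x=f+1-d\le f-1$.
The number of shapes of this second kind is at most $b_{f+1-d}\le b_{f-1}$.

Because $N+1\ge3f$, we have $N-2f\ge f-1\ge0$.
Hence, if $f+1$ occurs $m$ times in the type, summing over the shapes gives
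\[
(f+1)m\le\sum_{x=0}^{f-1}(N-2x)b_x+\tfrac12(N-2f)b_f+(f-1)b_{f-1}.
\]
By Lemma~\ref{binom}(1), $b_{f-1}\le\frac12b_f$, so the last term is at most $\frac12(N-2f)b_f$.
Thus $(f+1)m\le(f+1)b_{f+1}$ by Lemma~\ref{binom}(3).
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We begin by choosing the entries that are at most $f$.
A \emph{pile} is a multiset of integers from $\{0,\dots,f\}$.

\begin{lemma}\label{piles}
Let $v\ge3$ and $k=\lfloor W/d\rfloor$.
There are $k$ piles, each of weight exactly $d$ and with at most $v$ entries, among which each $x\le f$ occurs at most $b_x$ times in total.
\end{lemma}

\begin{proof}
Let $H$ be the multiset with $b_x$ copies of $x$ for $0\le x<f$, and let $h=|H|$.
Each entry of $H$ has weight between $2$ and $d$, and $H$ has weight $W-b_f$ because $w(f)=1$.
We first divide $H$ into $k$ piles of weight at most $d$, allowing empty piles only when $d\le v$.

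\begin{description}
\item[$\boldsymbol{d\le v}$:]
By Lemma~\ref{binom}(2), $W\ge2h+b_f\ge vh\ge dh$, so $k\ge h$.
Give each entry of $H$ its own pile, and leave $k-h$ piles empty.

\item[$\boldsymbol{d=v+1}$:]
Here $w(f-1)=2$ and, by Lemma~\ref{binom}(1), $b_f=(d-2)b_{f-1}$.
Hence
\[
dh-W=\sum_{x=0}^{f-1}(d-w(x))b_x-b_f=\sum_{x=0}^{f-2}(d-w(x))b_x .
\]
In the last sum $0\le d-w(x)\le d-3=v-2$, so $0\le dh-W\le b_{f-1}-1$ by Lemma~\ref{binom}(2).
Therefore
\[
0\le h-k=\Big\lceil\frac{dh-W}{d}\Big\rceil\le\Big\lceil\frac{b_{f-1}-1}{2}\Big\rceil\le\frac{b_{f-1}}{2}.
\]
Form $h-k$ piles $\{f-1,f-1\}$, each of weight $4\le d$, and give every remaining entry of $H$ its own pile.
This makes $k$ nonempty piles.
\end{description}

Now add copies of $f$ to each pile until its weight is $d$.
This takes $kd-(W-b_f)\le b_f$ copies in all.
A finished pile has at most $d$ entries, and at most $d-1$ if it contains an entry of $H$.
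In both cases, then, every pile has at most $v$ entries.
\end{proof}

It remains to extend the piles to shapes.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{realize} and~\ref{upper}, it suffices to find an admissible type with $\lfloor W/d\rfloor$ shapes when $v\ge3$.
Extend each pile from Lemma~\ref{piles} as follows.
\begin{enumerate}
\item If $w(x)=f+1-x$ for every entry $x$ of the pile, add copies of $f+1$ until there are $v$ entries.
\item Otherwise the pile has an entry $x<f+1-d$.
This has weight $d$, so it is the only entry.
Add $v-2$ copies of $f+1$ and the entry $y=N-x-(v-2)(f+1)$.
Note that $y=2(f+1)-d-x>f+1$.
\end{enumerate}
In both cases \eqref{defect} holds, so we obtain a shape.

In the resulting type, each $x\le f$ occurs at most $b_x$ times by Lemma~\ref{piles}.
Hence $f+1$ occurs at most $b_{f+1}$ times by Lemma~\ref{key}.
An entry $y>f+1$ arises only in the second case, once for each pile $\{x\}$, where $x$ is determined by $y$.
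So it occurs at most $b_x$ times, and $b_x\le b_y$ because $x\le y\le N-x$.
The type is therefore admissible.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

To illustrate the construction, take $N=5$ and $v=3$.
Then $f=2$, $d=4$, and $W=3\cdot1+2\cdot5+1\cdot10=23$, so $k=5$.
The piles are $\{1,1\}$, $\{0,2\}$, and three copies of $\{1,2,2\}$, and the first two are each completed by a $3$.
One system with these shapes is
\[
1\,|\,2\,|\,345,\qquad \emptyset\,|\,45\,|\,123,\qquad 3\,|\,14\,|\,25,\qquad 4\,|\,15\,|\,23,\qquad 5\,|\,13\,|\,24 .
\]

When the system may have no fault at all, the empty class must be forbidden; the resulting arrays are called $(\bar1,1)$-locating.
For $2\le v\le N$, the same proof shows that their maximum number of columns is $\lfloor(W-w(0))/d\rfloor$, which is a compact form of the value found in \cite[Section~6]{CFH}.
Indeed, the total available weight drops to $W-w(0)$.
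For $v=2$ we discard the pair $\{\emptyset,X\}$.
For $v\ge3$ we omit the entry $0$ from $H$ in Lemma~\ref{piles} and replace $W$ by $W-w(0)$.
The case $d\le v$ is unchanged.
When $d=v+1$, the condition $v\le N$ forces $f\ge2$, so the sum for $dh-W$ merely loses its nonnegative term with $x=0$.

\end{document}
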